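\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dive}{div}
\newcommand{\C}{\mathcal C}

\title[Historic behaviour on surfaces]{Historic behaviour for dissipative flows on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider smooth flows that contract area on a compact surface of any genus, orientable or not. When the equilibria are hyperbolic, we show that time averages either converge at every point or diverge on an open set, and that the second case occurs exactly when some $\omega$-limit set contains two saddles. We also show that in a generic one-parameter family time averages converge for every parameter and every initial point. Since Bowen's cycle persists in two-parameter families, this settles Takens' last problem for this class of flows.
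\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A flow admits a statistical description only if its time averages exist for most initial conditions. Birkhoff's theorem guarantees this when volume is preserved. For flows that contract volume there is no such principle, even in dimension two, where the Poincar\'e--Bendixson theory describes where orbits go but not how they share their time among the parts of the limit set. In this work we determine when time averages exist for area-contracting flows on surfaces.

\subsection{Historic behaviour}
Given a flow $(\phi_t)_t$ and a point $x$, consider the measures
$$
m_T(x)=\frac1T\int_0^T\delta_{\phi_t(x)}\,dt .
$$
The point $x$ is \emph{historic} if $m_T(x)$ has no weak* limit as $T\to\infty$. The \emph{basin} of a probability measure $\mu$ is the set of points with $m_T(x)\to\mu$, and $\mu$ is \emph{physical} if its basin has positive Lebesgue measure.

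The classical example, attributed to Bowen, is an attracting cycle of two saddles in the plane. Every point spiralling towards the cycle is historic \cite{Ga92,Ta94}, but a small perturbation breaks the connections. Ruelle \cite{Ru01} and Takens \cite{Ta08} asked whether there are persistent classes of smooth systems with a positive measure set of historic points. This is known as \emph{Takens' last problem}. Such sets have been found for certain quadratic maps \cite{HK90}, densely in Newhouse domains of surface diffeomorphisms \cite{KS17,BB23}, and for flows in dimension three \cite{LR17}.

For flows on orientable surfaces, Peixoto's theorem \cite{Pe62} rules out open sets of examples. The problem is then to decide which flows have historic behaviour, and how many parameters a family needs in order to meet them persistently. The obstacle is non-trivial recurrence, which cannot be removed from one-parameter families. Besides cycles of saddles, the cases that have been understood live on the torus. Cherry flows with one saddle and one source have a unique physical measure, by the work of Saghin and Vargas \cite{SV13}, Palmisano \cite{Pa16} and Yang \cite{Ya17}. Andersson and Guih\'eneuf \cite{AG22} studied Takens' problem for irrational linear flows with two degenerate stopping points, where the answer depends on arithmetic conditions.

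\subsection{Dissipative flows on surfaces}
Let $N$ be a compact connected surface with non-empty boundary, not necessarily orientable. We say that a $C^\infty$ vector field on $N$ is \emph{dissipative} if it points strictly inwards along $\partial N$ and has negative divergence with respect to some smooth area density. One may think of $N$ as a trapping region in a closed surface. Dissipative fields form an open set.

Our first result makes no assumption on the genus, on saddle connections, or on the combinatorics of the recurrent orbits.

\begin{maintheorem}\label{thA}
For a dissipative vector field whose equilibria are hyperbolic, the following conditions are equivalent:
\begin{enumerate}
\item some point is historic;
\item some $\omega$-limit set contains two distinct equilibria;
\item the set of historic points has non-empty interior.
\end{enumerate}
\end{maintheorem}

Thus a single historic orbit forces an open set of them. For cycles of saddles the implication (2)$\Rightarrow$(3) goes back to \cite{Ga92,Ta94}. It applies equally to quasi-minimal sets, and in Subsection~\ref{ss.covers} we give examples of arbitrarily large genus with no saddle connections. The contraction of area is essential: a transitive area-preserving flow in genus two with two saddles satisfies (2), but not (3). We do not claim that almost every point attracted to a set as in (2) is historic.

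The next result identifies the time averages that do exist.

\begin{maintheorem}\label{thB}
Consider a dissipative vector field whose equilibria are hyperbolic. If $m_T(x)$ converges, then its limit is carried by one equilibrium or by one closed orbit. In particular, there are finitely many physical measures, and all of them are ergodic.
\end{maintheorem}

This contrasts with the flows in \cite{AG22}, whose physical measures are non-trivial combinations of two Dirac masses.

As in \cite{Ga92,Ta94,AG22}, convergence is destroyed by passages near a saddle whose duration is comparable with the whole elapsed time. The difficulty is to find one open set of orbits making such passages near two different saddles, when nothing is known about the order in which the saddles are visited. We use that the gaps of the attractor on a cross-section fall into finitely many orbits, a feature familiar from injective piecewise contractions \cite{NPR14}, together with a distortion estimate in logarithmic scale. We then show that, unless some orbit of gaps comes exponentially close to two saddles, an orbit accumulating on one saddle can never accumulate on another.

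\subsection{Parametrised families}
We endow smooth families $(X_t)_{t\in[0,1]}$ of dissipative fields on $N$ with the $C^\infty$ topology. Equilibria are now allowed to bifurcate.

\begin{maintheorem}\label{thC}
There is an open and dense set of families $(X_t)_{t\in[0,1]}$ of dissipative vector fields such that, for every $t\in[0,1]$, the flow of $X_t$ has no historic point, and has finitely many physical measures whose basins cover Lebesgue almost all of $N$.
\end{maintheorem}

Hence the existence and finiteness of physical measures conjectured by Palis \cite{Pa00} hold here with no exceptional parameter. Gutierrez and Pires \cite{GP09} showed that recurrence can be destroyed by small perturbations when the return map is contracting, and typical injective piecewise contractions are asymptotically periodic \cite{NPR14}. Results of that kind discard the parameters with non-trivial recurrence, and these are the ones that Theorem~\ref{thC} has to control. Combining it with Bowen's cycle, we obtain the answer to Takens' problem for dissipative flows on surfaces.

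\begin{maincorollary}\label{coD}
There is a non-empty open set of two-parameter families of dissipative fields on the annulus, each containing a field with an open set of historic points. On no surface is there a non-empty open set of one-parameter families with this property.
\end{maincorollary}

\section{Dissipative flows}\label{s.flows}

Fix a dissipative field $X$, an area density $\Omega$ and $\kappa>0$ with $\dive X\le-\kappa$. We write $|I|$ for the length of an interval, and $C$ for constants that may change from line to line.

\subsection{The maximal attractor}
The set $\Lambda=\Lambda(X)=\bigcap_{t\ge0}\phi_t(N)$ consists of the points whose backward orbit is defined for all time. It is compact, has zero area, and contains all $\omega$-limit sets and unstable manifolds. It is upper semicontinuous: if $X_n\to X$ and $z_n\in\Lambda(X_n)$ converge to $z$, then $z\in\Lambda(X)$.

We parametrise transverse arcs by the flux $|\Omega(X,\cdot)|$. By Liouville's formula, a transition map $P$ between transverse arcs, with transit time $\tau$, satisfies
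\begin{equation}\label{eq.liouville}
|P'(x)|=\exp\int_0^{\tau(x)}\dive X(\phi_t(x))\,dt\le e^{-\kappa\tau(x)} .
\end{equation}
So every closed orbit is a hyperbolic attractor. There are finitely many closed orbits, because their classes in $H_1(N;\mathbb Z/2)$ are independent: a relation would give an invariant region of positive area disjoint from $\partial N$.

Since the divergence is negative, each equilibrium is a sink, or a saddle, or has exactly one zero eigenvalue. We say that $X$ is \emph{tame} if all equilibria of the last kind are quadratic saddle-nodes. In the rest of this section $X$ is tame.

By Schwartz's theorem \cite{Sc63}, a minimal set of a $C^2$ flow on a surface is an equilibrium, a closed orbit or a torus. Therefore an $\omega$-limit set either is a sink or a closed orbit, or contains a saddle or a saddle-node. Likewise, a point of $\Lambda$ which is not a sink and is not on a closed orbit has a saddle or a saddle-node in its $\alpha$-limit set.

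\subsection{The return map}
Let $Z$ be either $\Lambda$, or the union of $\Lambda$ with one more orbit $O$, followed from its entry point on $\partial N$. Then $Z$ is a compact union of orbits, and it meets each transverse arc in a set of zero length.

Each saddle or saddle-node $\sigma$ has two \emph{incoming} separatrices (strong stable ones for a saddle-node), and two or one \emph{outgoing} separatrices. Take disjoint small neighbourhoods $B_\sigma$ of these equilibria. On each incoming separatrix choose a point $c\in B_\sigma$, and a short compact transverse arc $\Sigma_c\subset B_\sigma$ through $c$ with endpoints outside $Z$. We call $c$ a \emph{centre}, and its two sides in $\Sigma_c$ \emph{corners} of $\sigma$. Let $\Sigma$ be the union of these arcs, $\C$ the set of centres, and $\C_\sigma$ the set of the two centres of $\sigma$. Distances in $\Sigma$ are measured along the arcs, and we set $d(x)=|x-c|$ for $x\in\Sigma_c$. The local phase portraits give:
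\begin{enumerate}
\item[(S1)] The forward orbit of a centre does not return to $\Sigma$. In each corner, either all points near the centre converge to a saddle-node without returning to $\Sigma$, or all of them leave $B_\sigma$ near an outgoing separatrix before returning to $\Sigma$.
\item[(S2)] If $\sigma\in\omega(x)\ne\{\sigma\}$, then the crossings of the forward orbit of $x$ with $\Sigma$ accumulate on $\C_\sigma$. If $\sigma\in\alpha(x)$ and $x\neq\sigma$ is not on an outgoing separatrix of $\sigma$, then the backward orbit of $x$ crosses $\Sigma$ infinitely often.
\end{enumerate}

Let $R$ be the first return map to $\Sigma$ and $\tau$ the return time, where they are defined. The map $R$ is injective and $\tau$ is bounded away from zero. Set $K=Z\cap\Sigma$, and note that $R(x)\in K$ if and only if $x\in K$. Let $V$ be the finite set formed by the first intersections with $\Sigma$ of the outgoing separatrices and of $O$. By (S2), a point of $K$ with no preimage belongs to $V$. Hence
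\begin{equation}\label{eq.K}
K=V\cup R(K).
\end{equation}

\begin{lemma}\label{le.return}
There are $\theta<1$ and a neighbourhood $W$ of $K$ in $\Sigma$, made of finitely many open intervals, such that each component of $W\setminus\C$ is of one of two types:
\begin{itemize}
\item \emph{dead}: none of its points returns to $\Sigma$;
\item \emph{live}: $R$ is defined and smooth on it, with $|R'|\le\theta$; if one of its endpoints is a centre, then the limit of $R$ at this endpoint belongs to $V$.
\end{itemize}
If all equilibria are hyperbolic, then on each live component contained in $\Sigma_c$ we have
\begin{equation}\label{eq.dulac}
C^{-1}d^{\,\nu-1}\le|R'|\le C d^{\,\nu-1}\quad\text{and}\quad |R''/R'|\le C/d ,
\end{equation}
where $\nu>1$ is the modulus of the ratio between the stable and unstable eigenvalues of the saddle to which $c$ belongs.
\end{lemma}

\begin{proof}
Take $x\in K\setminus\C$. If $x$ returns, it does so at an interior point of $\Sigma$, and so $R$ is defined and smooth near $x$. If $x$ does not return, then by (S1) and (S2) it converges to a sink, to a closed orbit disjoint from $\Sigma$, or to a saddle-node from the interior of its parabolic sector. In each case nearby points do the same without meeting $\Sigma$. For a corner at $x\in K\cap\C$, we use (S1) and apply the same alternative to the outgoing separatrix, which lies in $\Lambda$.

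Let $W$ be a neighbourhood of $K$, with finitely many components, which is relatively compact in the union of the neighbourhoods just found. The bound on $R'$ follows from \eqref{eq.liouville}. Finally, the Dulac map of a smooth hyperbolic saddle has the form $u\mapsto u^\nu(a+\psi(u))$, where $a>0$ and $u^j\psi^{(j)}(u)\to0$ as $u\to0$ for all $j\ge0$; see \cite[Section~5.1]{Ro98}. In a live corner, $R$ is the composition of this map with a diffeomorphism, and \eqref{eq.dulac} follows.
\end{proof}

We fix $\varepsilon_0>0$ such that $W$ contains the $\varepsilon_0$-neighbourhood of $K$.

\subsection{Gaps}
A \emph{gap} is a component of $\Sigma\setminus K$ with both endpoints in $K$. If a gap $G$ lies in a live component, then $R(G)$ is a gap and $|R(G)|\le\theta|G|$; we call it the \emph{successor} of $G$. A \emph{chain} is a maximal sequence of gaps, each of which is the successor of the previous one. Every gap belongs to exactly one chain, and every chain has a first element, since lengths grow geometrically backwards.

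\begin{lemma}\label{le.gaps}
The number of chains is finite, and bounded in terms of $|\Sigma|/\varepsilon_0$, $\#\C$ and $\#V$. There is $A\ge1$, depending only on this bound and on $\theta$, such that:
\begin{enumerate}
\item every non-degenerate interval $I$ with endpoints in $K$ contains a gap of length at least $|I|/A$;
\item if $I$ is an interval of length $r$ and $0<\rho\le1/2$, then $K\cap I$ can be covered by $A\log(1/\rho)$ intervals of length $\rho r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Cut $\Sigma$, at the centres and at some further points, into $l$ closed pieces of length less than $\varepsilon_0$. In each piece take the convex hull of the points of $K$ that it contains. The interior of each hull lies in one component of $W\setminus\C$. Extending $R$ by continuity to the live hulls, we obtain at most $l$ closed intervals, possibly degenerate, which have endpoints in $K$ and cover $R(K)$.

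If a gap has an endpoint in the interior of one of these intervals, then it is contained in that interval and is a successor. By \eqref{eq.K}, any other gap has its endpoints in a set with at most $\#V+2l$ elements. So the number of chains is at most $m=2(\#V+2l)$.

Along a chain, lengths decrease at least by the factor $\theta$. Hence the gaps of length at most $r$ have total length at most $mr/(1-\theta)$. As $K$ has zero length, this gives (1). Also, at most $m(1+\log\rho/\log\theta)$ gaps have length in $[\rho r,r]$. Remove them from the convex hull of $K\cap I$. There remain $O(\log(1/\rho))$ intervals, of total length at most $m\rho r/(1-\theta)$, and (2) follows.
\end{proof}

\subsection{Invariant measures}
When a forward orbit crosses $\Sigma$ infinitely often, we denote its successive crossing points by $x_n$ and the corresponding times by $t_n$. The points $x_n$ are not centres.

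\begin{lemma}\label{le.long}
Assume that $\dist(x_n,\C_\sigma)\le e^{-\delta t_n}$ for some $\delta>0$ and infinitely many $n$. If $m_T(x)$ converges, then its limit is $\delta_\sigma$.
\end{lemma}

\begin{proof}
By Gronwall's inequality there is $b>0$ such that, along this subsequence, the distance between the orbit of $x_n$ and the orbit of the nearby centre tends to zero uniformly on the time interval $[0,bt_n]$. So the averages of the orbit of $x$ over $[t_n,(1+b)t_n]$ converge to $\delta_\sigma$. If $m_T(x)\to\mu$, these averages also converge to $\mu$.
\end{proof}

The first assertion below is a special case of Pesin's stable manifold theory. We include the short argument.

\begin{proposition}\label{pr.ergodic}
Every ergodic invariant probability of a tame dissipative field is carried by an equilibrium or a closed orbit. If $\omega(x)$ contains at most one equilibrium, then $m_T(x)$ converges to one of these finitely many measures.
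\end{proposition}

\begin{proof}
Take $Z=\Lambda$, and suppose that $\mu$ is an ergodic measure of another kind. Choose a recurrent point $x$ in the support and in the basin of $\mu$. By (S2) its orbit crosses $\Sigma$ infinitely often. Since $\mu$ gives positive mass to a flow box around $x_0$, we have $t_n\le Cn$ for large $n$. Lemma~\ref{le.long} then gives $d(x_n)\ge e^{-o(n)}$.

Hence $d(x_n)>\delta\theta^n$ for all $n$, for some $0<\delta<\varepsilon_0$. By induction, $R^n$ is defined on $I=(x_0-\delta,x_0+\delta)$ and has derivative at most $\theta^n$ there. By recurrence, some $R^n$ maps $I$ into a compact subinterval. So $x$ is attracted to a closed orbit, a contradiction.

The accumulation points of $m_T(x)$ are invariant measures on $\omega(x)$. If $\omega(x)$ contains a closed orbit, it is equal to that orbit. Otherwise it carries only the Dirac masses at its equilibria. The second assertion follows.
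\end{proof}

\section{Free intervals}\label{s.free}

In this section and the next, all equilibria are hyperbolic. We call an open interval $H\subset\Sigma$ \emph{free} if $R^n(H)$ lies in a live component for every $n\ge0$.

\subsection{Distortion}
The iterates of $R$ do not have bounded distortion, because $R'$ vanishes at the centres. However, they distort the logarithms of lengths by a bounded amount.

\begin{lemma}\label{le.ratio}
There are $0<\varepsilon_1<1$ and $B\ge1$ with the following property. If $J\subset I$ are intervals with $|I|<\varepsilon_1$, and each of $I,R(I),\dots,R^{n-1}(I)$ lies in a live component, then
$$
\frac{\log|R^n(J)|}{\log|R^n(I)|}\le B\,\frac{\log|J|}{\log|I|}.
$$
\end{lemma}

\begin{proof}
Set $a_k=-\log|R^k(I)|$ and $b_k=-\log|R^k(J)|$. Then $b_k\ge a_k$ and $a_{k+1}\ge a_k+\log(1/\theta)$, and $a_0$ is large if $\varepsilon_1$ is small. We distinguish two kinds of steps.

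Suppose that $d\ge a_k^2e^{-a_k}$ on $R^k(I)$. By \eqref{eq.dulac}, the oscillation of $\log|R'|$ on $R^k(I)$ is at most $C/a_k^2$. So $b_{k+1}-a_{k+1}\le b_k-a_k+C/a_k^2$, and therefore
$$
\frac{b_{k+1}}{a_{k+1}}\le\frac{b_k}{a_k}\Big(1+\frac{C}{a_k^2}\Big).
$$

Otherwise $d\le(a_k^2+1)e^{-a_k}$ on $R^k(I)$, and \eqref{eq.dulac} gives $a_{k+1}\ge\nu a_k-C\log a_k$. The integral of $d^{\,\nu-1}$ over an interval of length $\ell$ on one side of a centre is at least $\ell^\nu/\nu$. So $b_{k+1}\le\nu b_k+C$, and therefore
$$
\frac{b_{k+1}}{a_{k+1}}\le\frac{b_k}{a_k}\Big(1+\frac{C\log a_k}{a_k}\Big).
$$

The sequence $a_k$ grows at least linearly, and at each step of the second kind it is multiplied by at least a fixed number larger than one. Hence the product of all these factors is bounded.
\end{proof}

\begin{lemma}\label{le.time}
If $H$ is free and $x\in H$, then there is $\delta>0$ such that $|R^n(H)|\le e^{-\delta t_n}$ for all large $n$.
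\end{lemma}

\begin{proof}
Replacing $H$ by an iterate, we may assume $|H|<\varepsilon_1$. Let $H^+$ and $H^-$ be the components of $H\setminus\{x\}$, and set
$$
\Phi_n=-\log|R^n(H^+)|-\log|R^n(H^-)| .
$$
Each of the two terms increases by at least $\log(1/\theta)$ at every step. One of the intervals $R^n(H^\pm)$ lies between $x_n$ and the centre of its arc. On that interval $|R'|\le C|R'(x_n)|\le Ce^{-\kappa\tau(x_n)}$, by \eqref{eq.dulac} and \eqref{eq.liouville}. Thus
$$
\Phi_{n+1}-\Phi_n\ge\max\{\log(1/\theta),\,\kappa\tau(x_n)-C\}\ge C^{-1}\tau(x_n),
$$
and so $t_n\le C\Phi_n$. By Lemma~\ref{le.ratio}, $\Phi_n$ is at most a constant, depending on $x$, times $-\log|R^n(H)|$.
\end{proof}

Lemmas~\ref{le.long} and~\ref{le.time} give at once the following criterion.

\begin{corollary}\label{co.close}
Let $H$ be free, and assume that $\dist(R^n(H),\C_\sigma)\le|R^n(H)|^\eta$ for some $0<\eta\le1$ and infinitely many $n$. Then each point of $H$ is either historic or in the basin of $\delta_\sigma$.
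\end{corollary}

\subsection{Limits of time averages}
Here we prove Theorem~\ref{thB}. Assume that $m_T(x)\to\mu$. We may suppose that the orbit of $x$ crosses $\Sigma$ infinitely often, for otherwise $\omega(x)$ is an equilibrium or a closed orbit. Take $Z$ containing this orbit, so that $x_n\in K$ for all $n$. Suppose that $\mu$ is not the Dirac mass at a saddle. By Lemma~\ref{le.long},
\begin{equation}\label{eq.slow}
d(x_n)\ge e^{-o(t_n)} .
\end{equation}
We shall prove that $x$ is attracted to a closed orbit.

Fix $0<\varepsilon<\kappa/2$, and take $n$ so large that $d(x_j)\ge e^{-\varepsilon t_j}$ for all $j\ge n$. We claim that the interval $I$ of radius $r=\delta e^{-\varepsilon t_n}$ around $x_n$ is free, where $\delta>0$ is small and independent of $n$. Indeed, the numbers $r_j=2re^{-\kappa(t_j-t_n)}$ satisfy
$$
\sum_{j\ge n}\frac{r_j}{d(x_j)}\le2\delta\sum_{j\ge n}e^{-\kappa(t_j-t_n)/2}\le C\delta .
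$$
Suppose that $R^{i-n}(I)$ is within $r_i$ of $x_i$ for $n\le i\le j$. Then these intervals lie in live components and, by \eqref{eq.dulac}, the derivative of $R^{j+1-n}$ varies by a factor of at most $2$ on $I$. By \eqref{eq.liouville}, $R^{j+1-n}(I)$ is within $r_{j+1}$ of $x_{j+1}$. The claim follows by induction.

Thus, for large $n$, the point $x_n$ belongs to a maximal free interval $H_n$, and
\begin{equation}\label{eq.H}
|H_n|\ge e^{-o(t_n)} .
\end{equation}
We have $R(H_n)\subset H_{n+1}$, and any two of these intervals are equal or disjoint.

Suppose that they are pairwise disjoint. Then their lengths tend to zero, and only finitely many of them have a centre as an endpoint. So for large $n$ the closure of $H_n$ lies in a live component, and maximality gives $R(H_n)=H_{n+1}$. Then Lemma~\ref{le.time} contradicts \eqref{eq.H}.

Hence $H_{n+p}=H_n$ for some $n$ and some $p\ge1$, and $R^p$ is a contraction of $H_n$ into itself. By Lemma~\ref{le.time} and \eqref{eq.slow}, we have $|R^j(H_n)|<d(x_{n+j})$ for large $j$. So the closure of $R^j(H_n)$ lies in a live component for large $j$. Therefore the limit of the nested intervals $R^{jp}(H_n)$ is a periodic point of $R$, and its closed orbit attracts $x$. This proves Theorem~\ref{thB}.

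\section{Historic behaviour for the flows}\label{s.A}

In this section we prove Theorem~\ref{thA}. The implication (3)$\Rightarrow$(1) is trivial, and (1)$\Rightarrow$(2) follows from Proposition~\ref{pr.ergodic}.

Assume that $\omega(x)$ contains two distinct equilibria $\sigma$ and $\sigma'$. Both are saddles. Take $Z$ containing the orbit of $x$. By (S2), the points $x_n\in K\setminus\C$ accumulate both on $\C_\sigma$ and on $\C_{\sigma'}$.

Set $\eta=1/(2B)$, with $B$ as in Lemma~\ref{le.ratio}. We say that a gap $G$ is \emph{close} to a saddle if its distance to the centres of that saddle is at most $|G|^\eta$. Suppose that some chain has infinitely many gaps close to each of two different saddles. This chain is infinite, so its gaps are free. By Corollary~\ref{co.close} all their points are historic, and the orbits of these points fill an open set. Then (3) holds.

We assume from now on that there is no such chain, and derive a contradiction. Since there are finitely many chains, there is $u_0>0$ such that
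\begin{equation}\label{eq.star}
\text{two gaps of one chain, both shorter than $u_0$, are never close to different saddles.}
\end{equation}

\subsection{Intervals adjacent to a saddle}
A corner of $\sigma$ is \emph{active} if $K$ accumulates at its centre from that side. Fix $0<u<\min\{u_0,\varepsilon_0,\varepsilon_1,1/A\}$ such that no point of $K$ is at distance exactly $u$ from a centre, and the inactive corners of $\sigma$ contain no point of $K$ within distance $u$ of their centres.

Given an active corner $e$ with centre $c$, let $z_e$ be the point of $K$ in this corner which is farthest from $c$ among those at distance less than $u$. Let $I_e$ be the open interval between $c$ and $z_e$, and set $F_e=I_e\cup\{z_e\}$. Every point of $K\setminus\C$ within distance $u$ of $\C_\sigma$ belongs to some $F_e$.

Define $I_e^0=I_e$, and $I_e^{k+1}=R(I_e^k)$ for as long as $I_e^k$ lies in a live component. Let $k_e$ be the last index obtained, with $k_e=\infty$ if the process does not stop. Each $I_e^k$ has endpoints in $K$ and length less than $\theta^ku$. In particular, its closure is contained in $W$.

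\begin{lemma}\label{le.tower}
Every centre in the closure of an interval $I_e^k$ belongs to $\C_\sigma$.
\end{lemma}

\begin{proof}
By Lemma~\ref{le.gaps}, $I_e$ contains a gap $G$ with $|G|\ge|I_e|/A\ge|I_e|^2$. Then $R^k(G)$ is a gap of the same chain, contained in $I_e^k$. Lemma~\ref{le.ratio} gives
$$
|I_e^k|\le|R^k(G)|^{\eta}.
$$
So $R^k(G)$ is close to every saddle that has a centre in the closure of $I_e^k$. Taking $k=0$, we see that $G$ is close to $\sigma$. The conclusion follows from \eqref{eq.star}.
\end{proof}

\subsection{Confinement of the orbit}
Suppose that $x_n\in F_e$. We claim that $x_{n+k}$ belongs to the closure of $I_e^k$ for each $k\le k_e$, and that none of these intervals lies in a dead component. Indeed, assume that $x_{n+k}$ is in the closure of $I_e^k$ and that $I_e^k$ contains no centre. Since $x_{n+k}$ is not a centre, it lies in the same component of $W\setminus\C$ as $I_e^k$. That component is live, because $x_{n+k}$ returns, and the claim follows by induction.

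Consequently, if $k_e$ is finite, then $k_e\ge1$ and $I_e^{k_e}$ contains a centre. By Lemma~\ref{le.tower} this centre is in $\C_\sigma$. So $x_{n+k_e}$ is within distance $u$ of $\C_\sigma$, and belongs to some $F_{e'}$.

The sequence $(x_n)_n$ visits the sets $F_e$ infinitely often. There are two cases.

\emph{Case 1: every set $F_e$ visited infinitely often has $k_e$ finite.} Starting at a late visit and repeating the argument above, we see that the tail of $(x_n)_n$ lies in the union of the closures of finitely many intervals $I_e^k$.

\emph{Case 2: some $F_e$ with $k_e=\infty$ is visited infinitely often.} Fix $n$ with $x_n\in F_e$. For arbitrarily large $p$, the closure of $I_e^p$ meets $F_e$ at the point $x_{n+p}$. The interval $I_e^p$ does not contain the centre of $e$. It has endpoints in $K$, and its length tends to zero as $p\to\infty$. By the choice of $u$, the point $z_e$ is not accumulated by $K$ from the side opposite to the centre. Hence $I_e^p\subset I_e$ for some $p\ge1$. So all points $x_j$ with $j\ge n$ lie in the closure of $I_e^0\cup\dots\cup I_e^{p-1}$.

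In both cases, Lemma~\ref{le.tower} shows that the tail of $(x_n)_n$ lies in a compact set disjoint from $\C_{\sigma'}$. This is the desired contradiction, and the proof of Theorem~\ref{thA} is complete.

\section{Convergence for the families}\label{s.C}

We say that a saddle is \emph{trapped} if one of its incoming separatrices is contained in $\Lambda$. By (S2), if an $\omega$-limit set contains two equilibria, then every saddle in it is trapped. Being trapped is a closed condition on a field and a hyperbolic saddle, by the upper semicontinuity of $\Lambda$ and the continuity of local stable manifolds. We shall deduce Theorem~\ref{thC} from the following result.

\begin{proposition}\label{pr.perturb}
Let $Y$ be a tame dissipative field.
\begin{enumerate}
\item $Y$ can be approximated by fields that coincide with it near its equilibria and have no trapped saddle.
\item If the equilibria of $Y$ are hyperbolic, then $Y$ has an open neighbourhood $\mathcal U$ with the following property. Every smooth family in $\mathcal U$, parametrised by a compact interval, can be approximated by families in which no field has two trapped saddles.
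\end{enumerate}
\end{proposition}

The proof occupies the next three subsections. We give it for (2), and indicate at the end the change needed for (1). Throughout, $Z=\Lambda$.

The conditions to be obtained are open, so it suffices to treat one pair of centres $c_1,c_2$ of different saddles at a time. We need to ensure that they never belong to $\Lambda$ simultaneously. By upper semicontinuity, we may assume that both belong to $K(Y)=\Lambda(Y)\cap\Sigma$.

\subsection{The perturbation}
Take $\Sigma$, $W$ and the flux coordinates associated with $Y$. For a field $X$ near $Y$, translate the coordinate on each arc so that the centre of $X$ is the origin, and regard $W$ as a fixed set in these coordinates. The alternatives in the proof of Lemma~\ref{le.return} are stable under perturbation. So the same components are live or dead for $X$, the bound $|R'|\le\theta$ holds with a slightly larger $\theta<1$, and the points of $V$ depend smoothly on $X$. The set $K(X)$ lies in a small neighbourhood of $K(Y)$. Therefore Lemma~\ref{le.gaps} holds with a uniform constant.

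In particular, there is $A_1\ge1$ such that, for all $X$ near $Y$, all $r>0$ and all $\rho\le1/2$, the following holds: in any interval of length $r$, the points within $\rho r$ of $K(X)$ can be covered by $A_1\log(1/\rho)$ intervals of length $\rho r$. Fix $\rho$, with $1/\rho$ an integer, so small that $\rho<\theta$ and
\begin{equation}\label{eq.rho}
\rho\,\big(A_1\log(1/\rho)\big)^2\le\tfrac12 .
\end{equation}
Set $\gamma=\rho(1-\theta)/2$.

Return times tend to infinity near the centres. So we can choose open intervals $U_i\subset W$ around $c_i$, with endpoints outside $K(Y)$, on which $|R'|\le\gamma$ wherever $R$ is defined, for all $X$ near $Y$. Let $\psi_i$ be a smooth function supported in $U_i$ and equal to $1$ near $K(Y)\cap U_i$. Fix $\varepsilon>0$ such that each interval of radius $4\varepsilon$ around a point of $K(Y)$ is contained in $W$, and is either disjoint from $U_1\cup U_2$ or contained in some $\{\psi_i=1\}$. We take $\mathcal U$ so small that all of the above holds in $\mathcal U$, and that $K(X)$ lies in the $\varepsilon/2$-neighbourhood of $K(Y)$ for $X\in\mathcal U$.

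Let $(X_t)_{t\in I}$ be a smooth family in $\mathcal U$, with return maps $R_t$ and sets $V_t$. There is $M>0$ which bounds the speed of the points of $V_t$ and satisfies
\begin{equation}\label{eq.melnikov}
|\partial_tR_t|\le M\quad\text{on the live components.}
\end{equation}
Indeed, let $\xi$ be the derivative of an orbit with respect to the parameter $t$. Along the orbit, $w=\Omega(X_t,\xi)$ satisfies
$$
\dot w=(\dive X_t)\,w+\Omega(X_t,\partial_tX_t).
$$
Since the divergence is negative, $w$ is bounded independently of the return time. As $X_t$ is transverse to $\Sigma$, this gives \eqref{eq.melnikov}.

For $s=(s_1,s_2)$, let $h_s$ be the time-one map of the field $(s_1\psi_1+s_2\psi_2)\partial_x$ on $\Sigma$. Consider short flow boxes of $X_t$ ending at $U_1$ and $U_2$, with coordinates $(x,\zeta)$ in which $X_t=\partial_\zeta$. Define $X_{t,s}$ by adding $s_i\psi_i(x)\chi(\zeta)\partial_x$ to $X_t$ in these boxes, where $\chi$ is a bump function with integral $1$. The centres do not change, and the return map of $X_{t,s}$ is $h_s\circ R_t$. We restrict $s$ to a square $Q$ around the origin, so small that $X_{t,s}\in\mathcal U$ and $|s|\le\varepsilon/2$ in the maximum norm.

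For $p=(t,s)$, set $L(p)=h_s^{-1}(K(X_{t,s}))$. By \eqref{eq.K},
\begin{equation}\label{eq.L}
L(p)=V_t\cup R_t\big(h_s(L(p))\big).
\end{equation}
On $U_i$, the set $L(p)$ is a translate of $K(X_{t,s})$. The centre $c_i$ belongs to $K(X_{t,s})$ if and only if $L(p)$ contains the point of $U_i$ with coordinate $-s_i$.

\subsection{Dependence on the parameters}
The return map is discontinuous, but its one-sided limits belong to the attractor. This is enough for the attractor to move in a Lipschitz way.

\begin{lemma}\label{le.lip}
Given $p=(t,s)$ and $p'=(t',s')$ in $I\times Q$, set
$$
D=\frac{M|t-t'|+\gamma|s-s'|}{1-\theta}.
$$
If $D\le\varepsilon$, then every point of $L(p')$ is within distance $D$ of $L(p)$.
\end{lemma}

\begin{proof}
Take $y\in L(p')$ such that $y^+=R_{t'}(h_{s'}(y))$ is defined, and any point $z$ with $|z-y|\le D$. The closed segment between $h_{s'}(y)$ and $h_s(z)$ lies in $W$. Either it lies in some $U_i$ and has length at most $D+|s-s'|$, or it has length at most $D$.

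If this segment contains no centre, set $z^+=R_t(h_s(z))$. Otherwise let $z^+\in V_t$ be the limit of $R_t$ at that centre, from the side of $h_{s'}(y)$. In both cases, by \eqref{eq.melnikov},
$$
|z^+-y^+|\le\theta D+\gamma|s-s'|+M|t-t'|=D .
$$
By \eqref{eq.L}, we have $z^+\in L(p)$ whenever $z\in L(p)$ or the second definition is used.

Now fix $y\in L(p')$, and follow it backwards using \eqref{eq.L}. If we reach a point of $V_{t'}$, we start from the corresponding point of $V_t$ and apply the step above repeatedly. This produces a point of $L(p)$ within $D$ of $y$.

Otherwise $y$ has preimages of all orders in $L(p')$. Starting with $z$ equal to the $n$th preimage, we obtain a point $z_n$ within $D$ of $y$ which either belongs to $L(p)$ or is in the image of $(R_t\circ h_s)^n$. In the latter case, the backward orbit of $h_s(z_n)$ under $X_{t,s}$ is defined for a time at least $n/C$. So every accumulation point of $(z_n)_n$ belongs to $L(p)$.
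\end{proof}

\subsection{Exclusion of parameters}
Call $(t,s)\in I\times Q$ \emph{bad} if both $c_1$ and $c_2$ belong to $K(X_{t,s})$. A \emph{cell of size $r$} is the product of an interval of length $\gamma r/M$, in the variable $t$, by a square of side $r$, in the variable $s$.

Let $r$ be small. For any two parameters in a cell of size $r$ we have $D\le\rho r$. Fix one parameter $p$ in the cell. If $(t',s')$ is a bad parameter in the same cell, then $-s_i'$ is within $\rho r$ of $L(p)\cap U_i$, by Lemma~\ref{le.lip}. So each $s_i'$ is confined to a union of $A_1\log(1/\rho)$ intervals of length $\rho r$.

Dividing the $t$-interval into $1/\rho$ equal parts, we cover the bad parameters in the cell by at most
$$
\rho^{-1}\big(A_1\log(1/\rho)\big)^2
$$
cells of size $\rho r$. By \eqref{eq.rho}, the squares of these cells have total area at most $r^2/2$. Iterating this construction, we conclude that the projection of the bad set to $Q$ has zero area. Thus, for almost every $s\in Q$, the family $(X_{t,s})_{t\in I}$ has no bad parameter. This proves (2).

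For (1), apply the same construction to the single field $Y$, with one centre $c_1$ of a saddle and one parameter $s_1$. The perturbation vanishes near the equilibria, so saddle-nodes play no role. An interval of length $r$ of values of $s_1$ is now replaced by $A_1\log(1/\rho)$ intervals of length $\rho r$, whose total length is at most $r/2$. Hence $c_1\notin\Lambda$ for almost every small $s_1$. Treating the centres of the saddles one after another, we complete the proof of Proposition~\ref{pr.perturb}.

\subsection{Generic families}
Let us now prove Theorem~\ref{thC}. Negative divergence excludes purely imaginary and double zero eigenvalues. So, by transversality (see \cite{So74}), there is an open and dense set $\mathcal O_0$ of families with the following property. Non-hyperbolic equilibria occur only at finitely many \emph{special} values $t\in(0,1)$, and at each special value there is exactly one such equilibrium, which is a generically unfolded saddle-node. The special values depend continuously on the family.

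Let $\mathcal O$ be the set of families in $\mathcal O_0$ such that:
\begin{enumerate}
\item[(a)] at special values no saddle is trapped;
\item[(b)] no $X_t$ has two trapped saddles.
\end{enumerate}
For a family in $\mathcal O$, no $\omega$-limit set of any $X_t$ contains two equilibria. By Proposition~\ref{pr.ergodic}, every point belongs to the basin of one of finitely many measures. Those whose basins have positive area are the physical measures, and their basins cover almost all of $N$.

Being trapped is a closed condition, and at most one saddle is born from a saddle-node. Hence (a) is open, and it implies that (b) holds on a fixed neighbourhood of the special values for all nearby families. Away from the special values, (b) is open as well. So $\mathcal O$ is open.

To prove density, start with a family in $\mathcal O_0$. Using Proposition~\ref{pr.perturb}(1) and a cut-off in $t$, we obtain (a) without changing the special values. Then (b) holds, robustly, on an open neighbourhood of these values. The rest of $[0,1]$ is covered by finitely many compact intervals, on each of which the family takes values in a neighbourhood $\mathcal U$ given by Proposition~\ref{pr.perturb}(2). We obtain (b) on these intervals one after another. Each perturbation is extended to $[0,1]$, and is taken small enough to preserve what has already been achieved. This proves Theorem~\ref{thC}.

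\section{Examples}\label{s.examples}

\subsection{The pendulum with torque}
Here we prove Corollary~\ref{coD}. Its second assertion follows from Theorem~\ref{thC}. For the first, consider
$$
\dot x=y,\qquad \dot y=a-\sin x-by,
$$
with $b>0$ and $0<a<1$, on the annulus $(\mathbb R/4\pi\mathbb Z)\times[-3/b,3/b]$. This field is dissipative, and has two hyperbolic saddles and two hyperbolic sinks. For small $b$ there is a value of $a$ at which the upper separatrices join consecutive saddles \cite[Chapter~VII]{AVK66}. They form a cycle which attracts the points just above it, since $\nu>1$ at both saddles.

The two connections can be broken independently, by perturbations supported near one point of each. This gives a two-parameter family in which the two splitting distances are local coordinates on the parameter space. By the inverse function theorem, every nearby family contains a field with both connections. That field satisfies condition (2) of Theorem~\ref{thA}, and so it has an open set of historic points.

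\subsection{Quasi-minimal sets of large genus}\label{ss.covers}
Reversing time in the Cherry flows of \cite[Chapter~4]{PM82} and \cite{Bo85}, we obtain a smooth field $X$ on the torus with one source, one saddle of negative divergence, and a closed transversal on which the return map has a single discontinuity $c$, derivative bounded by a constant less than one, and irrational rotation number. Let $N_0$ be the complement of a small disc around the source.

The divergence has negative integral with respect to every invariant probability in $N_0$. Hence its average over orbit segments of some fixed length $T$ is negative everywhere. This average equals $\dive X+Xv$, where
$$
v=\int_0^T(1-t/T)\,\dive X\circ\phi_t\,dt .
$$
So $X$ is dissipative on $N_0$, with respect to the density $e^v\Omega$.

Lift $X$ to a connected finite cover $N\to N_0$ of degree at least two. The genus of $N$ can be arbitrarily large. The lifted field is dissipative, its equilibria are hyperbolic, and it has neither closed orbits nor saddle connections. We claim that every orbit which does not converge to a saddle accumulates on at least two saddles.

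Consider the renormalisation intervals $I_n$ of the return map, which shrink to $c$. The first return map to $I_n$ has two branches, and the projected orbit uses both infinitely often. Closing them up inside $I_n$, we obtain two loops that generate $\pi_1(N_0)$. This holds for the first interval, since $N_0$ retracts onto the union of that interval and the two strips. It persists because each renormalisation step replaces one loop by its product with the other.

If the lifted orbit accumulated on only one saddle, then for large $n$ it would eventually visit only one lift of $I_n$. Both loops would then lift to closed loops, and the cover would be trivial. This proves the claim. By Theorem~\ref{thA}, each of these flows has an open set of historic points.

\end{document}
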